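# Sharp bounds for the gradient flow to normal matrices, and convergence for compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Needham and Shonkwiler proved that the gradient flow of $\|AA^*-A^*A\|^2$ carries every $d\times d$ matrix to a normal matrix with the same spectrum. We prove that the limit is at most $2\sqrt d$ times as far from $A$ as the closest normal matrix is. No spectrum-preserving method can achieve a factor below $\sqrt d$. For their graph balancing flow, the worst-case factor is exactly $\sqrt d$. We also find the optimal Łojasiewicz constant and convergence rate of both flows, and we extend the convergence theorem to all compact operators.

## 1. Introduction

Let $d\ge2$. Write $\|\cdot\|$ for the Frobenius norm, $\langle X,Y\rangle=\operatorname{Re}\operatorname{tr}(Y^*X)$ for its inner product, and $\|\cdot\|_{\rm op}$ for the operator norm. For $A\in\mathbb C^{d\times d}$ with eigenvalues $\lambda_i$, put

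$$\mu(A)=AA^*-A^*A,\qquad E(A)=\|\mu(A)\|^2,\qquad \rho=\sqrt{(d^3-d)/12},$$

$$\delta(A)=\min_{N\text{ normal}}\|A-N\|,\qquad \Delta(A)=\|A\|^2-\sum_i|\lambda_i|^2 .$$

The *normalizing flow* is

$$\dot A_t=-\tfrac14\nabla E(A_t)=-[\mu(A_t),A_t],\qquad A_0=A. \tag{1}$$

A matrix is *balanced* if $\operatorname{diag}\mu(A)=0$. Equivalently, the digraph with weights $|a_{ij}|^2$ has equal in-weight and out-weight at each vertex. With $B(A)=\|\operatorname{diag}\mu(A)\|^2$, the *balancing flow* is

$$\dot A_t=-\tfrac14\nabla B(A_t)=-[\operatorname{diag}\mu(A_t),A_t],\qquad A_0=A. \tag{2}$$

These are the flows of [NS], with time rescaled by a factor of 4.

### Previous results

The main theorem of Needham and Shonkwiler [NS, Theorems 2.3 and 2.6] says that every critical point of $E$ is normal, and that (1) converges to a normal matrix $A_\infty$. The limit has the eigenvalues of $A$ and is real if $A$ is. They prove analogues for the flow on the unit sphere and for (2).

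They propose $A_\infty$ as an approximation to the closest normal matrix. Using the Łojasiewicz inequality $\|\nabla E\|\ge cE^{3/4}$ of Neeman and Fisher [Ne, Fi], they show that

$$\|A-A_\infty\|\le C\,E(A)^{1/4}$$

for small $E(A)$, with an unspecified constant $C$ [NS, Proposition 2.10]. This does not bound the ratio $\|A-A_\infty\|/\delta(A)$. For example, $\left(\begin{smallmatrix}1&\varepsilon\\0&-1\end{smallmatrix}\right)$ has $\delta\le\varepsilon$ but $E^{1/4}\ge\sqrt\varepsilon$. The ratio is studied numerically in [NS]. I know of no earlier bound on it, even for a fixed $d\geq 3$.

The classical benchmarks are due to Henrici [He] and László [La]:

$$\delta^2\le\Delta\le\rho\sqrt E,\qquad \Delta\le d\,\delta^2 .$$

Here $\sqrt\Delta$ is the distance from $A$ to the normal matrix obtained by deleting the off-diagonal part of a Schur form. That matrix depends on the chosen Schur form, need not be real when $A$ is, and in general differs from $A_\infty$.

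Equation (1) was also studied by Haagerup, who proved convergence in $*$-distribution in II$_1$ factors [HS, §2]. Izumi [Iz] recently proved convergence for a family of matrix flows containing (1). For Hilbert space operators he proves global existence and treats examples, but notes that he has no convergence theorem. A convergence result for compact operators under a different dynamics, the iterated Aluthge transform, appears in [Ba].

### New results

**Theorem 1 (approximation guarantee).** For every $A\in\mathbb C^{d\times d}$, the limit of (1) satisfies

$$\|A-A_\infty\|\le\min\Big\{2\sqrt d,\ \tfrac32\sqrt d+2\Big\}\,\delta(A). \tag{3}$$

If $A$ is not normal, then with $\delta=\delta(A)$ and $\Delta=\Delta(A)$ we also have

$$\|A-A_\infty\|\le2\delta+\frac32\sqrt{\Delta\Big(1+\frac3{10}\log\frac{d\,\delta^2}{\Delta}\Big)}. \tag{4}$$

The order $\sqrt d$ is optimal. Let $J$ be the nilpotent Jordan block, and let $C$ be the cyclic shift obtained by putting a 1 in its lower left corner. Then

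$$\|J\|^2=d-1,\qquad \big\|J-\tfrac{d-1}{d}C\big\|^2=\tfrac{d-1}{d}. \tag{5}$$

The only normal matrix with the spectrum of $J$ is $0$. So every spectrum-preserving method has worst-case ratio at least $\sqrt d$, and the flow is within a factor 2 of the best such method. I do not determine whether its exact worst-case ratio is $\sqrt d$ when $d\ge3$.

**Theorem 2 (optimal Łojasiewicz constant and rate).** For every $A\in\mathbb C^{d\times d}$,

$$\|\nabla E(A)\|\ge4\rho^{-1/2}E(A)^{3/4}. \tag{6}$$

If $E(A)>0$, then along (1), for all $t\ge0$,

$$\|A_t-A_\infty\|\le\int_t^\infty\|\dot A_s\|\,ds\le\big(\rho^2E(A_t)\big)^{1/4}\le\frac{\rho}{\sqrt{2t+\rho E(A)^{-1/2}}}. \tag{7}$$

The same statements hold for $B$ and the flow (2). For each $d$ there is a nonzero matrix for which all these inequalities are equalities.

Thus the length of the whole trajectory obeys Henrici's bound, with Henrici's constant. The convergence is also uniform on all of $\mathbb C^{d\times d}$, so $A\mapsto A_\infty$ is continuous.

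**Theorem 3 (exact ratio for balancing).** Let $M$ be the limit of (2). For every balanced matrix $N$,

$$\|A-M\|^2\le\|A\|^2-\|M\|^2\le d\,\|A-N\|^2 .$$

Both inequalities are equalities for $A=J$ and $N=\frac{d-1}dC$.

**Theorem 4 (compact operators).** Let $A$ be a compact operator on a separable complex Hilbert space. Then the solution of (1) exists for all $t\geq0$ and converges in operator norm to a compact normal operator. The limit has the same nonzero eigenvalues as $A$, with the same algebraic multiplicities. If $A$ lies in the Schatten class $S_p$, $0<p<\infty$, then the convergence also holds in $S_p$.

The Łojasiewicz argument of [NS] is unavailable in infinite dimensions; see the end of §3.

The proof of Theorem 1 divides the trajectory into three stages. While $E>2\delta^4$, the flow stays within distance $\delta$ of a closest normal matrix. Applying Theorem 2 at that point would give a ratio of order $d^{3/4}$. To reach $\sqrt d$, we control a middle stage by a dimension-free refinement of László's inequality (Lemma 5), and use Theorem 2 only for the last stage.

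## 2. Basic identities

For Hermitian $K$, the real bilinear form $q_K(X,Y)=\langle[K,X],Y\rangle$ is symmetric, and

$$q_K(X,X)=\langle K,\mu(X)\rangle. \tag{8}$$

Differentiating (8) in $X$ gives the gradient formulas in (1) and (2).

Along (1), write

$$H_t=\mu(A_t),\qquad E(t)=\|H_t\|^2,\qquad v(t)=\|\dot A_t\|,\qquad D(t)=\|A\|^2-\|A_t\|^2.$$

Then

$$E'=-4v^2,\qquad D'=2E. \tag{9}$$

In particular, $\|A_t\|$ is nonincreasing, so the solution exists for all $t\ge0$. If $E(0)>0$, then $E(t)>0$ for all $t$, since normal matrices are stationary and solutions are unique.

Let $g_t$ solve $\dot g_t=-H_tg_t$ with $g_0=I$. It is invertible, and

$$A_t=g_tAg_t^{-1}, \tag{10}$$

because both sides solve $\dot X=-[H_t,X]$ with $X(0)=A$.

All of this also holds for (2), with $\operatorname{diag}\mu$ and $B$ in place of $\mu$ and $E$. In that case $g_t$ is positive and diagonal.

We use two more facts. First,

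$$\|\mu(X)\|^2=2\|X^*X\|^2-2\|X^2\|^2\le2\|X\|^4. \tag{11}$$

Second, if $N=(n_{ij})$ is balanced, then

$$\sum_{i,j}|n_{ij}|^2(y_i-y_j)=0\qquad\text{for all }y\in\mathbb R^d. \tag{12}$$

A normal matrix is balanced in every orthonormal basis.

## 3. Proof of Theorem 2

Let $h=\operatorname{diag}\mu(A)$. We claim that

$$\|[h,A]\|^2\ge\rho^{-1}\|h\|^3. \tag{13}$$

We use partial sums of the diagonal, as in Henrici's argument. Permute the basis so that $h_1\ge\dots\ge h_d$. For $1\le k<d$, put $\gamma_k=h_k-h_{k+1}\geq 0$ and $S_k=h_1+\dots+h_k$. Since $\sum_ih_i=0$,

$$0\le S_k=\sum_{i\le k<j}\big(|a_{ij}|^2-|a_{ji}|^2\big)\le\sum_{i\le k<j}|a_{ij}|^2 .$$

For $i<j$ we have $(h_i-h_j)^2\ge\sum_{k=i}^{j-1}\gamma_k^2$. Therefore

$$\|[h,A]\|^2=\sum_{i,j}(h_i-h_j)^2|a_{ij}|^2\ge\sum_k\gamma_k^2S_k .$$

Summation by parts gives

$$\sum_k\gamma_kS_k=\|h\|^2,\qquad \sum_kS_k=\sum_i\Big(\frac{d+1}2-i\Big)h_i\le\rho\|h\|,$$

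where we used $\sum_i(\frac{d+1}2-i)^2=\rho^2$. By Cauchy–Schwarz,

$$\|h\|^4\le\Big(\sum_k\gamma_k^2S_k\Big)\Big(\sum_kS_k\Big)\le\rho\|h\|\,\|[h,A]\|^2 .$$

This proves (13), which is (6) for $B$. Applying it in an orthonormal eigenbasis of $\mu(A)$ gives (6) for $E$.

We now run the standard Łojasiewicz argument. By (6), $v\ge\rho^{-1/2}E^{3/4}$. Together with (9), this gives

$$-(E^{1/4})'=E^{-3/4}v^2\ge\rho^{-1/2}v,\qquad (E^{-1/2})'=2E^{-3/2}v^2\ge2/\rho .$$

Integrating shows that the limit exists, that $E(t)\to0$, and that (7) holds. The argument for (2) is identical.

For equality, let $W$ have entries $w_{k,k+1}=\sqrt{k(d-k)}$ and zeros elsewhere. Then $\mu(W)$ is diagonal with entries $d+1-2i$, and

$$[\mu(W),W]=2W,\qquad\|\mu(W)\|=2\rho,\qquad\|W\|^2=2\rho^2 .$$

Both flows are $W_t=(1+4t)^{-1/2}W$. Substitution gives equality throughout (6) and (7). ∎

**Remark.** At $rW/\|W\|$ we have $E=r^4/\rho^2$ and $\|\nabla E\|=4E/r$. Letting $d\to\infty$ shows that no inequality $\|\nabla E\|\ge cE^\theta$ with $c>0$ and $\theta<1$ holds near $0$ in the Hilbert–Schmidt operators.

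## 4. How much a similarity can reduce the norm

We identify $z\in\mathbb R^d$ with a diagonal matrix and write $|z|$ for its Euclidean norm.

**Lemma 5.** Let $A$ be arbitrary, $N$ balanced, and $z\in\mathbb R^d$. Then

$$\|A\|^2-\|e^{z/2}Ae^{-z/2}\|^2\le\min\big\{d,\ 2+(24|z|^2)^{1/3}\big\}\,\|A-N\|^2 .$$

*Proof.* For $\Lambda\ge2$, define the increasing function

$$f(u)=\frac{\Lambda(e^u-1)}{\Lambda+e^u-1}.$$

For $a,n\in\mathbb C$,

$$\Lambda|a-n|^2-f(u)|n|^2-(1-e^u)|a|^2=\frac{|(\Lambda+e^u-1)a-\Lambda n|^2}{\Lambda+e^u-1}\ge0 .$$

Summing over the matrix entries with $u=z_i-z_j$ gives

$$\|A\|^2-\|e^{z/2}Ae^{-z/2}\|^2\le\Lambda\|A-N\|^2-\Sigma,\qquad \Sigma=\sum_{i,j}|n_{ij}|^2f(z_i-z_j).$$

We show that $\Sigma\ge0$ for two choices of $\Lambda$.

*First choice: $\Lambda=d$.* The weights $|n_{ij}|^2$ form a circulation, so they are a nonnegative combination of simple directed cycles. Each cycle has at most $d$ edges, and the numbers $z_i-z_j$ along it sum to zero. Since $f(0)=0$, it suffices to prove $\sum_{k=1}^df(u_k)\ge0$ whenever $\sum_{k=1}^du_k=0$.

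Put $r_k=e^{u_k}$, so that $\prod_kr_k=1$. A well-known application of Cauchy–Schwarz gives

$$\sum_k\frac{r_k}{d-1+r_k}\ge\frac{\big(\sum_k\sqrt{r_k}\big)^2}{d(d-1)+\sum_kr_k}\ge1 .$$

The last step uses $\sum_{k\ne l}\sqrt{r_kr_l}\ge d(d-1)$, which is AM–GM. Hence

$$\sum_kf(u_k)=\frac{d^2}{d-1}\Big(\sum_k\frac{r_k}{d-1+r_k}-1\Big)\ge0 .$$

*Second choice.* Order the basis so that $z_1\le\dots\le z_d$. Shorten the long gaps of $z$ by setting

$$y_1=0,\qquad y_{k+1}-y_k=\min\{z_{k+1}-z_k,\,2\}.$$

Let $Y=y_d$ and $\Lambda=Y+2$. For $i<j$ and $u=z_j-z_i$,

$$\min\{u,2\}\le y_j-y_i\le\min\{u,Y\}. \tag{14}$$

For $0<u\le Y$, the inequality $e^u-1\ge u+u^2/2$ gives

$$\frac1{f(u)}=\frac1\Lambda+\frac1{e^u-1}\le\frac1{u+2}+\frac2{u(u+2)}=\frac1u .$$

Since $f$ is increasing, $f(u)\ge\min\{u,Y\}$ for all $u\ge0$. Also, for $u\geq 0$ and $c=1-e^{-u}$,

$$-f(-u)=\frac{\Lambda c}{\Lambda-c}\le\frac{2c}{2-c}=2\tanh\frac u2\le\min\{u,2\}.$$

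By (14), these two estimates give $f(z_i-z_j)\ge y_i-y_j$ for all $i,j$. So $\Sigma\ge0$ by (12).

It remains to bound $Y$. Let $\bar y$ be the mean of the $y_i$. The trapezoid rule overestimates the integral of a convex function, and the gaps of $y$ are at most 2. Hence

$$\frac{Y^3}{12}\le\int_0^Y(s-\bar y)^2ds\le2\sum_i(y_i-\bar y)^2=\frac1d\sum_{i,j}(y_i-y_j)^2\le\frac1d\sum_{i,j}(z_i-z_j)^2\le2|z|^2 .$$

Thus $\Lambda\le2+(24|z|^2)^{1/3}$. ∎

### Proof of Theorem 3

By (10), the flow (2) has the form $A_t=e^{x(t)}Ae^{-x(t)}$ with $x(t)\in\mathbb R^d$. Apply Lemma 5 and let $t\to\infty$. This gives $\|A\|^2-\|M\|^2\le d\|A-N\|^2$.

Whenever $m_{ij}\ne0$, we have $e^{x_j(t)-x_i(t)}\to a_{ij}/m_{ij}$. Using $e^u\ge1+u$ and (12) for the balanced matrix $M$, we get

$$\langle A,M\rangle=\lim_{t\to\infty}\sum_{i,j}|m_{ij}|^2e^{x_j(t)-x_i(t)}\ge\|M\|^2 .$$

This is equivalent to $\|A-M\|^2\le\|A\|^2-\|M\|^2$.

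For $A=J$, the limit $M$ is balanced and supported on the superdiagonal, so $M=0$. Equality then follows from (5). ∎

## 5. Proof of Theorem 1

We may assume that $A$ is not normal. For $c>0$, the trajectory starting at $cA$ is $cA_{c^2t}$. So we may also assume that $\delta(A)=1$. Fix a normal $N$ with $\|A-N\|=1$.

By Theorem 2, $E(t)$ decreases strictly to $0$. By (10), the normal matrix $A_\infty$ has the eigenvalues of $A$. Hence $D(t)$ increases to $\Delta$.

**Lemma 6.** With this normalization, for all $t\ge0$,

$$D(t)\le d\qquad\text{and}\qquad D(t)\le6+\frac{24}{E(t)} .$$

*Proof.* Take a singular value decomposition $g_t=Ue^{z/2}V$. Then $\|A_t\|=\|e^{z/2}(VAV^*)e^{-z/2}\|$, and $VNV^*$ is balanced. Lemma 5 gives

$$D(t)\le\min\big\{d,\ 2+(24|z|^2)^{1/3}\big\}. \tag{15}$$

Put $G_t=g_tg_t^*$, so that $|z|=\|\log G_t\|$. Since $\dot G=-HG-GH$,

$$\frac d{dt}\|\log G\|^2=2\operatorname{tr}\big(G^{-1}(\log G)\dot G\big)=-4\operatorname{tr}(H\log G)\le4\sqrt E\,\|\log G\| .$$

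Integrate, and use (9) and the monotonicity of $E$:

$$|z|\le2\int_0^t\sqrt{E(s)}\,ds\le\frac2{\sqrt{E(t)}}\int_0^tE(s)\,ds=\frac{D(t)}{\sqrt{E(t)}} .$$

If $D\le6$, the second claim is trivial. Otherwise (15) gives

$$D^2(D-6)\le(D-2)^3\le24D^2/E,$$

and the claim follows. ∎

The first bound recovers László's inequality $\Delta\le d$. Set

$$L=\log(d/\Delta)\ge0,\qquad \tau=8+3L,\qquad E_*=216/\Delta,\qquad E_1=e^{-\tau}E_* .$$

Let $t_0\ge0$ be the first time at which $E\le2$. Let $t_1$ be the first time $t\ge t_0$ at which $E\le E_1$. We treat the three resulting intervals in turn. Either of the first two may be a single point.

**First stage: $[0,t_0]$.** Put $X=A_t-N$. By (8), $q_H(N,N)=0$. Expanding with $N=A_t-X$ gives

$$2q_H(A_t,X)=E+\langle H,\mu(X)\rangle.$$

Using (11), we obtain

$$\frac d{dt}\|X\|^2=-2q_H(A_t,X)\le-\sqrt E\,\big(\sqrt E-\sqrt2\,\|X\|^2\big).$$

For $t<t_0$, the right side is negative whenever $\|X\|=1$. Since $\|X\|=1$ initially, $\|X\|\le1$ on $[0,t_0]$. Therefore

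$$\|A-A_{t_0}\|\le2. \tag{16}$$

**Second stage: $[t_0,t_1]$.** By (9), $v^2=\frac18D'\cdot(-E'/E)$. Apply Cauchy–Schwarz with the weight $w(t)=\sqrt{\max\{E(t),E_*\}}$:

$$\Big(\int_{t_0}^{t_1}v\,dt\Big)^2\le\frac18I_1I_2,\qquad I_1=\int_{t_0}^{t_1}wD'\,dt,\qquad I_2=\int_{t_0}^{t_1}\frac{-E'}{wE}\,dt .$$

Changing variables gives

$$I_2\le\int_{E_1}^\infty\frac{ds}{s\sqrt{\max\{s,E_*\}}}=\frac{\tau+2}{\sqrt{E_*}} .$$

We claim that $I_1\le\frac{10}9\sqrt{E_*}\,\Delta$. If $E_*\ge2$, then $w=\sqrt{E_*}$ on $[t_0,t_1]$, and the claim is immediate. If $E_*<2$, then for $t\ge t_0$,

$$w(t)=\sqrt{E_*}+\int_{\sqrt{E_*}}^{\sqrt2}\mathbf 1_{\{E(t)>r^2\}}\,dr .$$

The set $\{t:E(t)>r^2\}$ is either empty or an interval $[0,t_r)$ with $E(t_r)=r^2$. By Lemma 6, the integral of $D'$ over it is at most $6+24/r^2$. Hence

$$I_1\le\sqrt{E_*}\,\Delta+\int_{\sqrt{E_*}}^{\sqrt2}\Big(6+\frac{24}{r^2}\Big)dr\le\sqrt{E_*}\,\Delta+6\sqrt2+\frac{24}{\sqrt{E_*}}-12\sqrt2 .$$

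Since $24/E_*=\Delta/9$, the claim follows. Combining the bounds on $I_1$ and $I_2$,

$$\int_{t_0}^{t_1}v\,dt\le\sqrt{\tfrac{25}{18}\,\Delta\big(1+\tfrac3{10}L\big)}. \tag{17}$$

**Third stage: $[t_1,\infty)$.** By Theorem 2,

$$\int_{t_1}^\infty v\,dt\le\Big(\frac{d^3}{12}\cdot\frac{216}\Delta\cdot e^{-8}\,\frac{\Delta^3}{d^3}\Big)^{1/4}=18^{1/4}e^{-2}\sqrt\Delta. \tag{18}$$

**Conclusion.** We have $\sqrt{25/18}<1.18$ and $18^{1/4}e^{-2}<0.28$. Adding (16), (17) and (18) proves (4). Since $\Delta(1+L)\le\Delta e^L=d$, it follows that

$$\|A-A_\infty\|\le\tfrac32\sqrt d+2.$$

This is at most $2\sqrt d$ when $d\ge16$.

For $3\le d\le16$, combine (16) with Theorem 2 at time $t_0$:

$$\|A-A_\infty\|\le2+\Big(\frac{d^3-d}6\Big)^{1/4}.$$

For $d=3$, this is $2+\sqrt2<2\sqrt3$. For $4\le d\le16$, it is at most $\sqrt d\,\big(2d^{-1/2}+(d/6)^{1/4}\big)$. The bracket is convex in $\log d$ and is less than 2 at $d=4$ and $d=16$, so it is less than 2 in between.

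For $d=2$, conjugate $A$ by a unitary so that its diagonal entries are equal. On such matrices $\mu$ is diagonal, and (2) preserves diagonal entries. So the flows (1) and (2) coincide, and Theorem 3 gives $\|A-A_\infty\|\le\sqrt2$. This completes the proof of (3). ∎

The norm-preserving flow of [NS, Theorem 3.1] inherits the guarantee.

**Corollary 7.** Let $A$ be non-nilpotent with $\|A\|=1$. The limit $\bar A_\infty$ of the negative gradient flow of $E$ on the unit sphere satisfies $\|A-\bar A_\infty\|\le4\sqrt d\,\delta(A)$. The factor cannot be reduced below $\sqrt{2d}$.

*Proof.* The curve $Z=A_t/\|A_t\|$ satisfies

$$\dot Z=-\|A_t\|^2\big([\mu(Z),Z]-E(Z)Z\big).$$

The bracket is one quarter of the spherical gradient, and $\|A_t\|\ge\|A_\infty\|>0$. So $Z$ is a reparametrization of the whole spherical trajectory, and $\bar A_\infty=A_\infty/\|A_\infty\|$. Therefore

$$\|A-\bar A_\infty\|\le\|A-A_\infty\|+\big(1-\|A_\infty\|\big)\le2\|A-A_\infty\|,$$

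and Theorem 1 applies.

For the lower bound, take $A=(J+\varepsilon I)/\|J+\varepsilon I\|$ with $\varepsilon>0$. Then $\bar A_\infty=I/\sqrt d$. As $\varepsilon\to0$, we have $\|A-\bar A_\infty\|\to\sqrt2$, while $\lim\delta(A)\le1/\sqrt d$ by (5). ∎

## 6. Proof of Theorem 4

We may assume that the space is infinite-dimensional, with orthonormal basis $e_1,e_2,\dots$. Write $s_1\ge s_2\ge\cdots$ for singular values, and set

$$\sigma_n=\big(s_1(A)\cdots s_n(A)\big)^{1/n}.$$

Compactness of $A$ gives $\sigma_n\to0$.

### Step 1. Two dimension-free estimates

We claim that the solution is global and that, for all $n$, $t$ and $\varepsilon>0$,

$$s_n(A_t)\le\sigma_n, \tag{19}$$

$$2\int_0^\infty\big(\|H_t\|_{\rm op}-\varepsilon\big)_+^2\,dt\le\sum_k\big(s_k(A)^2-\varepsilon\big)_+<\infty. \tag{20}$$

First let $A$ be a matrix. We adapt Haagerup's computation for Schatten norms (see [HS, Iz]). Let $\psi$ be continuous and nondecreasing on $[0,\infty)$, and zero near $0$. Put $\phi(s)=\int_0^s\psi(u)\,du/u$.

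Let $S=A_tA_t^*$ and $T=A_t^*A_t$, with spectral projections $S_\alpha$ and $T_\beta$. Since $A_t\phi'(T)A_t^*=\psi(S)$,

$$\begin{aligned}\frac d{dt}\operatorname{tr}\phi(T)&=-2\operatorname{tr}\big((S-T)(\psi(S)-\psi(T))\big)\\&=-2\sum_{\alpha,\beta}(\alpha-\beta)\big(\psi(\alpha)-\psi(\beta)\big)\operatorname{tr}(S_\alpha T_\beta)\le0.\end{aligned} \tag{21}$$

Let $\psi$ increase to the indicator of $(\varepsilon,\infty)$. It follows that $\sum_k\log_+(s_k(A_t)^2/\varepsilon)$ is nonincreasing. If $s_n(A)>0$, take $\varepsilon=s_n(A)^2$ to get

$$n\log\frac{s_n(A_t)^2}\varepsilon\le\sum_k\log_+\frac{s_k(A_t)^2}\varepsilon\le\sum_{k\le n}\log\frac{s_k(A)^2}\varepsilon .$$

This is (19). If $s_n(A)=0$, then (19) holds because (10) preserves rank.

Next take $\psi(s)=(s-\varepsilon)_+$, which is 1-Lipschitz. Both $S-\psi(S)$ and $T-\psi(T)$ lie between $0$ and $\varepsilon I$. So (21) gives

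$$-\frac d{dt}\operatorname{tr}\phi(T)\ge2\|\psi(S)-\psi(T)\|^2\ge2\big(\|H_t\|_{\rm op}-\varepsilon\big)_+^2 .$$

Since $0\le\phi\le\psi$, integration gives (20).

Now let $A$ be compact. Its compressions $A^{(m)}$ to $\operatorname{span}(e_1,\dots,e_m)$ converge to $A$ in operator norm, and $s_k(A^{(m)})\le s_k(A)$. By (19), their trajectories stay in the operator-norm ball of radius $\|A\|_{\rm op}$, where the vector field is Lipschitz. By Gronwall's inequality, the trajectories converge uniformly on bounded time intervals. The limit is the unique solution of (1), and it is compact-valued. The bounds (19) and (20) pass to the limit, and (10) holds with the same proof.

The function $t\mapsto\|H_t\|_{\rm op}$ is Lipschitz. As $\varepsilon$ is arbitrary in (20),

$$\|H_t\|_{\rm op}\to0. \tag{22}$$

### Step 2. Compactness up to unitary conjugation

For each $t$, choose nested subspaces $V_n$ of dimension $3n$ containing $e_1,\dots,e_n$ and the first $n$ left and right singular vectors of $A_t$. Choose a unitary $U_t$ taking each $V_n$ onto $\operatorname{span}(e_1,\dots,e_{3n})$.

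By (19), $U_tA_tU_t^*$ lies within $\sigma_{n+1}$ of a fixed bounded set of $3n\times3n$ matrices. Hence the family $\{U_tA_tU_t^*\}$ is precompact in operator norm.

Let $N$ be any limit point as $t\to\infty$. It is compact, and it is normal by (22). Along the corresponding sequence, the Riesz projections for a small circle around any nonzero point converge in norm. So their ranks eventually equal that of the limit. By (10), $N$ therefore has the same nonzero eigenvalues and multiplicities as $A$.

For an eigenvalue $\lambda\ne0$, let $R_t$ be the Riesz projection of $A_t$. The orthogonal projection onto its finite-dimensional range is

$$P_t^\lambda=R_t(R_t+R_t^*-I)^{-1}.$$

Thus $P^\lambda_t$ is $C^1$ in $t$. Along the sequence above, $U_tP_t^\lambda U_t^*$ converges to the spectral projection of $N$ at $\lambda$.

Let $\kappa>0$ be the distance from $\lambda$ to the rest of the spectrum of $A$. Applying the spectral theorem to every limit point $N$, we conclude that, as $t\to\infty$,

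$$\|(A_t-\lambda)P_t^\lambda\|_{\rm op}\to0,\qquad\|(A_t-\lambda+\kappa P_t^\lambda)^{-1}\|_{\rm op}\to1/\kappa, \tag{23}$$

and that, for every $\varepsilon>0$,

$$\limsup_{t\to\infty}\Big\|A_t-\sum_{|\lambda|>\varepsilon}\lambda P_t^\lambda\Big\|_{\rm op}\le\varepsilon. \tag{24}$$

### Step 3. The projections converge

We show that the coupling between $\lambda$ and the rest of the spectrum decays exponentially. Izumi [Iz, §3] uses the same principle for matrices.

Write $P=P_t^\lambda$ and $Q=I-P$. With respect to this splitting,

$$A_t=\begin{pmatrix}a&b\\0&c\end{pmatrix},\qquad H_{12}=bc^*-a^*b=b(c-\lambda)^*-(a-\lambda)^*b .$$

The blocks $b$ and $H_{12}$ have rank at most $\operatorname{rank}P$, so their Frobenius norms are finite. The operator $(c-\lambda)^{-1}$ is the lower right block of the inverse in (23). So (23) gives

$$\|H_{12}\|\ge\tfrac\kappa2\|b\|\qquad\text{for large }t.$$

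The range of $P_t^\lambda$ is the image under $g_t$ of the range of $P_0^\lambda$. Differentiating $Pg_t\xi=g_t\xi$, for $\xi$ in the latter range, gives $\dot PP=-QHP$. Hence

$$\dot P=-QHP-PHQ .$$

Differentiating $b=PA_tQ$ now yields

$$P\dot bQ=-H_{11}b+bH_{22}-2(H_{12}c-aH_{12}).$$

Moreover, $\langle H_{12}c-aH_{12},b\rangle=\langle H_{12},bc^*-a^*b\rangle=\|H_{12}\|^2$. Therefore, for large $t$,

$$\frac12\frac d{dt}\|b\|^2\le2\|H\|_{\rm op}\|b\|^2-2\|H_{12}\|^2\le\Big(2\|H\|_{\rm op}-\frac{\kappa^2}2\Big)\|b\|^2 .$$

By (22), $\|b\|$ decays exponentially. Since $\|\dot P\|_{\rm op}\le\|H_{12}\|\le2\|A\|_{\rm op}\|b\|$, the projections $P_t^\lambda$ converge in norm. The limit $P^\lambda$ is an orthogonal projection of the same rank.

### Step 4. Conclusion

By (23) and $b\to0$, both $A_tP_t^\lambda$ and $P_t^\lambda A_t$ tend to $\lambda P^\lambda$. Taking the limit of $P_t^\lambda A_tP_t^{\lambda'}$ in two ways gives $\lambda P^\lambda P^{\lambda'}=\lambda'P^\lambda P^{\lambda'}$. So the $P^\lambda$ are mutually orthogonal, and

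$$A_\infty=\sum_{\lambda\ne0}\lambda P^\lambda$$

is a compact normal operator with the required eigenvalues and multiplicities. By (24), $\limsup_t\|A_t-A_\infty\|_{\rm op}\le2\varepsilon$ for every $\varepsilon>0$. This proves convergence in operator norm.

Finally, let $A\in S_p$. Carleman's inequality gives

$$\sum_n\sigma_n^p\le e\sum_ns_n(A)^p<\infty.$$

The bound (19) also holds for $A_\infty$, so

$$s_{2n}(A_t-A_\infty)\le s_{2n-1}(A_t-A_\infty)\le2\sigma_n .$$

Each singular value of $A_t-A_\infty$ tends to $0$. Dominated convergence now gives $\sum_ns_n(A_t-A_\infty)^p\to0$. ∎
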